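\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jap}{\langle\xi\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diver}{div}

\title[An elementary proof of $L^p-L^q$ estimates]{An elementary proof of the sharp $L^p-L^q$ estimates for equations with damped oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $L^p-L^q$ estimates of D'Abbicco and Ebert for dissipative wave-type and Schr\"odinger-type equations. It covers all of their exponents $1\leq p\leq q\leq\infty$, low and high frequencies, and every degree of homogeneity $\sigma>0$ of the phase, the critical degree $\sigma=1$ included. The proof consists of one integration by parts argument, the Riesz--Thorin theorem and a dyadic sum. It uses no Hardy spaces, no multiplier theorem for the undamped equation and no expansion of the fundamental solution. It also shows that the rates are optimal without any radial symmetry.
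\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the decay and the regularity, for $t>0$ and $x\in\R^n$, of the solutions to the Schr\"odinger-type problem
\begin{equation}\label{eq:Sch}
u_t+Au=\pm iL_wu,\qquad u(0,\cdot)=f,
\end{equation}
and to the wave-type problem
\begin{equation}\label{eq:wave}
u_{tt}+L_{w^2}u+Au_t=0,\qquad u(0,\cdot)=0,\quad u_t(0,\cdot)=f.
\end{equation}
The operators $L_w$, $L_{w^2}$ and $A$ are the Fourier multipliers with symbols $w$, $w^2$ and $a$.

The hypotheses are those of~\cite{DE25}. The phase $w\in\mathcal C^\infty(\R^n\setminus\{0\})$ is real and positively homogeneous of degree $\sigma>0$, and its Hessian satisfies
\begin{equation}\label{eq:rank}
\rank H_w(\xi)=k\quad\text{for all $\xi\neq0$,}\qquad
k=\begin{cases} n&\text{if $\sigma\neq1$,}\\ n-1&\text{if $\sigma=1$.}\end{cases}
\end{equation}
For problem~\eqref{eq:wave} we also require $w>0$. The damping $a\in\mathcal C^{n+1}(\R^n\setminus\{0\})$ is positive. In each result it satisfies, for some $\theta>0$,
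\begin{equation}\label{eq:a}
a(\xi)\geq c|\xi|^\theta,\qquad |\partial^\gamma a(\xi)|\leq C|\xi|^{\theta-|\gamma|},\quad|\gamma|\leq n+1,
\end{equation}
either for small $|\xi|$ or for large $|\xi|$. Given $1\leq p\leq q\leq\infty$, we set
\begin{equation}\label{eq:d}
\delta=n\Big(\frac1p-\frac1q\Big),\qquad
\kappa=k\max\Big\{\frac12-\frac1p,\ \frac1q-\frac12\Big\},\qquad
d=\frac\delta\sigma+\kappa.
\end{equation}
We fix $\chi\in\mathcal C_c^\infty(\R^n)$, equal to $1$ near the origin, and write $T_\chi f=\mathscr F^{-1}(\chi\hat f)$.

\subsection{Earlier work and the idea of the proof}

For $A=0$, sharp estimates are due to Miyachi~\cite{Miy} and Peral~\cite{P} for radial phases, and to Seeger, Sogge and Stein~\cite{SSS} for general phases of degree one. The viscoelastic wave equation was studied by Shibata~\cite{Sh}, and radial models with $\sigma\neq1$ by D'Abbicco and Ebert~\cite{DE21}. The general results, recalled below as Theorems~\ref{thm:Slow}--\ref{thm:Whigh}, are Theorems 4--7 of~\cite{DE25}.

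The proof in~\cite{DE25} estimates oscillation and damping as separate operators. It therefore needs the endpoint theorem for the undamped multiplier, on $L^p$ and on the Hardy space $H^1$, as well as several lemmas on $e^{-ta}$, including a bound from $L^1$ to $H^1$. In~\eqref{eq:wave} the damping also changes the phase, and this is handled by a Taylor expansion of high order.

Two recent papers treat related models by interpolating on dyadic annuli. D'Abbicco, Ebert and Lagioia~\cite{DEL} allow inhomogeneous phases in the range $p\leq2\leq q$, and pass through $H^1$ when $p=1$. D'Abbicco and Lagioia~\cite{DL} cover all $p\leq q$ for a bounded damping, using a Littman-type lemma and Bernstein's inequality. Their exponent has an arbitrarily small loss, and they leave the case $\sigma=1$ aside.

Our proof is also dyadic, and it rests on three observations.
\begin{enumerate}
\item If the damping is kept inside each dyadic piece, the norms of the pieces can be added with no loss. The sum is comparable to its term at $|\xi|\approx t^{-1/\theta}$. No endpoint theorem is then needed, and $p=1$, $q=\infty$ are not special.
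\item The change of phase in~\eqref{eq:wave} is no larger than the damping. It can be regarded as the imaginary part of a complex damping, so there is nothing to expand.
\item On an annulus, one pointwise bound for the kernel gives both its $L^1$ norm and its $L^\infty$ norm. The case $\sigma=1$ only requires adding the Euler field $\xi\cdot\nabla$ to the fields along which we integrate by parts.
\end{enumerate}

The ingredients have precedents. A dyadic $L^1$ bound which retains the damping factor is used for the compressible Navier--Stokes system by Guo, Song and Yang~\cite[Lemma 3.4]{GSY}. The exact wave phase is factored out of a perturbed one in~\cite{IIOW}. The estimate on an annulus, Lemma~\ref{lem:osc}, is classical. Our proof of it combines integration by parts at the scale $\lambda^{-1/2}$, as in Alazard, Burq and Zuily~\cite{ABZ}, with the radial and angular scales of~\cite{SSS}, but it needs no decomposition into sectors. The lower bound in \S\ref{sec:opt} uses a familiar argument with the H\"older inequality and Plancherel's theorem, see~\cite{BTW}.

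\subsection{Results for Schr\"odinger-type equations}

\begin{Thm}\label{thm:Slow}
Let $d>0$ and let~\eqref{eq:a} hold for small $|\xi|$. The solution to~\eqref{eq:Sch} satisfies
\begin{equation}\label{eq:low}
\|T_\chi u(t,\cdot)\|_{L^q}\leq C(1+t)^\beta\|f\|_{L^p},\qquad t\geq0,
\end{equation}
where $\beta=-\frac\delta\sigma+d\left(1-\frac\sigma\theta\right)$ if $\theta>\sigma$, and $\beta=-\frac\delta\theta$ if $\theta\leq\sigma$.
\end{Thm}

\begin{Thm}\label{thm:Shigh}
Let $d>0$ and let~\eqref{eq:a} hold for large $|\xi|$. If $\theta<\sigma$, let
\[ 0\leq s\leq\Big(1-\frac\theta\sigma\Big)d,\qquad \beta=-\frac\delta\sigma+d-(d-s)\frac\sigma\theta. \]
If $\theta\geq\sigma$, let $s=0$ and $\beta=-\frac\delta\theta$. The solution to~\eqref{eq:Sch} satisfies, for some $c>0$,
\begin{equation}\label{eq:high}
\|(\mathrm{Id}-T_\chi)u(t,\cdot)\|_{L^q}\leq Ct^\beta e^{-ct}\|f\|_{H^{s\sigma,p}},\qquad t>0.
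\end{equation}
\end{Thm}

In the second case of each theorem, \cite{DE25} has $-\delta/\sigma$ in place of $-\delta/\theta$. Those estimates follow from ours, after decreasing $c$ in~\eqref{eq:high}.

\subsection{Results for wave-type equations}

The main results are the following.

\begin{Thm}\label{thm:Wlow}
Let $d>1$ and let~\eqref{eq:a} hold for small $|\xi|$, with $\theta>\sigma$. The solution to~\eqref{eq:wave} satisfies~\eqref{eq:low} with
\[ \beta=1-\frac\delta\sigma+(d-1)\Big(1-\frac\sigma\theta\Big). \]
\end{Thm}

\begin{Thm}\label{thm:Whigh}
Let $d>1$ and let~\eqref{eq:a} hold for large $|\xi|$, with $\theta<\sigma$. For $0\leq s\leq\left(1-\frac\theta\sigma\right)(d-1)$, the solution to~\eqref{eq:wave} satisfies~\eqref{eq:high} with
\[ \beta=1-\frac\delta\sigma+(d-1)-(d-1-s)\frac\sigma\theta. \]
\end{Thm}

Optimality is proved in~\cite{DE25} for radial phases. It holds in general.

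\begin{Prop}\label{prop:opt}
For all $w$, $a$, $p$, $q$ and $s$ allowed in Theorems~\ref{thm:Slow}--\ref{thm:Whigh}, the norm of the operator estimated there is at least $c\,t^\beta$, for large $t$ in~\eqref{eq:low} and for small $t$ in~\eqref{eq:high}.
\end{Prop}

\begin{Example}
For $u_{tt}-\Delta u-\Delta u_t=0$ we have $\sigma=1$ and $\theta=2$. As $t\to\infty$, the norm of $f\mapsto T_\chi u(t,\cdot)$ is comparable to $t^{\frac{n+1}4}$ on $L^1$ if $n\geq4$, and to $t^{-\frac{3(n-1)}4}$ from $L^1$ to $L^\infty$ if $n\geq2$.
\end{Example}

The undamped estimates of~\cite[Theorems 1--3]{DE25}, and the complements given there for values of $d$ outside the ranges above, are neither used nor reproved here.

\subsection{Plan of the paper}

In \S\ref{sec:mult} we state the estimate on an annulus. In \S\ref{sec:proof} we deduce the four theorems from it, all together, and in \S\ref{sec:opt} we prove Proposition~\ref{prop:opt}. The estimate on an annulus is proved in \S\ref{sec:lemma}.

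\subsection{Notation}

\begin{notation}
We write $X\lesssim Y$ if $X\leq CY$, and $X\approx Y$ if also $Y\lesssim X$. Constants never depend on $t$, $x$, $\xi$, $R$ or $\lambda$, and $c>0$ may change from line to line. We put $\jap=(1+|\xi|^2)^{1/2}$, $\|f\|_{H^{b,p}}=\|\mathscr F^{-1}(\jap^b\hat f)\|_{L^p}$ and $\sinc y=y^{-1}\sin y$.
\end{notation}

\begin{notation}
As in~\cite{Ho}, $\|m\|_{M_p^q}$ is the norm of $f\mapsto\mathscr F^{-1}(m\hat f)$ from $L^p$ to $L^q$. We use the elementary identities
\[ \|m\|_{M_p^q}=\|m\|_{M_{q'}^{p'}},\qquad \|m(\cdot/R)\|_{M_p^q}=R^\delta\|m\|_{M_p^q}, \]
and $\|m\|_{M_1^q}=\|\mathscr F^{-1}m\|_{L^q}$ for $\mathscr F^{-1}m\in L^1\cap L^\infty$. The triangle inequality extends to series that converge boundedly almost everywhere, by dominated convergence and Fatou's lemma.
\end{notation}

\begin{notation}
The letter $R$ runs over $2^\Z$. We fix $\varphi\in\mathcal C_c^\infty$, real, with $\varphi=1$ for $|\xi|\leq1$ and $\varphi=0$ for $|\xi|\geq2$. We put $\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$ and $\psi_R=\psi(\cdot/R)$. Then $\sum_R\psi_R=1$ for $\xi\neq0$, and $\psi_R$ is supported in $\Omega_R=\{R/2\leq|\xi|\leq2R\}$. Finally,
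\[ [g]_R=\max_{|\gamma|\leq n+1}\ \sup_{\Omega_R}\,R^{|\gamma|}|\partial^\gamma g|, \]
so that $[gh]_R\lesssim[g]_R[h]_R$.
\end{notation}

\section{A multiplier estimate}\label{sec:mult}

\begin{lemma}\label{lem:osc}
Let $\Omega\subset\R^n\setminus\{0\}$ be compact and let $1\leq p\leq q\leq\infty$. For all $\lambda\in\R$ and all $g\in\mathcal C^{n+1}(\R^n)$ supported in $\Omega$,
\[ \|e^{i\lambda w}g\|_{M_p^q}\leq C(1+|\lambda|)^\kappa\|g\|_{\mathcal C^{n+1}}, \]
with $C$ independent of $\lambda$ and $g$.
\end{lemma}

The proof is in \S\ref{sec:lemma}. Since $tw(R\xi)=tR^\sigma w(\xi)$, a dilation gives
\begin{equation}\label{eq:block}
\|\psi_R\,e^{\pm itw}g\|_{M_p^q}\lesssim R^\delta(1+tR^\sigma)^\kappa\,[g]_R,\qquad t\geq0.
\end{equation}
To add these bounds we use
\begin{equation}\label{eq:sum}
\sum_R R^\eta e^{-ctR^\theta}\lesssim t^{-\eta/\theta},\qquad\eta>0,\ t>0.
\end{equation}
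Indeed, the terms with $tR^\theta\leq1$ are dominated by a geometric series, and the others decay faster than geometrically. If the sum is restricted to $tR^\theta>1$, then \eqref{eq:sum} also holds for $\eta=0$.

\section{Proof of Theorems~\ref{thm:Slow}--\ref{thm:Whigh}}\label{sec:proof}

Write $\hat u(t,\xi)=m(t,\xi)\hat f(\xi)$, and let $\nu=0$ for~\eqref{eq:Sch} and $\nu=1$ for~\eqref{eq:wave}. At low frequencies (Theorems~\ref{thm:Slow} and~\ref{thm:Wlow}) put $\Psi=\chi$, $s=0$ and $\mu=\min\{\sigma,\theta\}$. At high frequencies (Theorems~\ref{thm:Shigh} and~\ref{thm:Whigh}) put $\Psi=1-\chi$ and $\mu=\max\{\sigma,\theta\}$. We have to prove that
\begin{equation}\label{eq:goal}
\|\Psi\jap^{-s\sigma}m(t,\cdot)\|_{M_p^q}\lesssim
\begin{cases}(1+t)^\beta&\text{at low frequencies,}\\ t^\beta e^{-ct}&\text{at high frequencies.}\end{cases}
\end{equation}
The hypotheses leave two cases.
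\begin{itemize}
\item[(A)] $\mu=\sigma\neq\theta$. Then $\beta=\kappa-\eta/\theta$, where $\eta=\sigma(d-\nu-s)>0$. Theorems~\ref{thm:Wlow} and~\ref{thm:Whigh} belong to this case.
\item[(B)] $\mu=\theta$. Then $\nu=s=0$ and $\beta=-\delta/\theta$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:compare}
\beta\geq\nu-\frac\delta\mu\ \text{ at low frequencies,}\qquad
\beta\leq\nu-\frac\delta\mu\ \text{ at high frequencies.}
\end{equation}
In case (B) these are equalities. In case (A) we have $\beta-(\nu-\delta/\sigma)=(d-\nu)-(d-\nu-s)\sigma/\theta$. This is positive at low frequencies, and it is nonpositive at high frequencies by the assumption on $s$.

\subsection{Localization}

We first show that, for $\zeta\in\mathcal C_c^\infty(\R^n\setminus\{0\})$,
\begin{equation}\label{eq:middle}
\|\zeta\,m(t,\cdot)\|_{\mathcal C^{n+1}}\lesssim t^\nu e^{-ct}.
\end{equation}
This is clear for $m=e^{\pm itw-ta}$. For~\eqref{eq:wave}, the roots of $z^2+a(\xi)z+w(\xi)^2$ with $\xi\in\supp\zeta$ lie in a compact subset of $\{\Re z<0\}$. If $\Gamma$ is a contour around them in this half-plane, then
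\[ m(t,\xi)=\frac1{2\pi i}\oint_\Gamma\frac{e^{tz}\,dz}{z^2+a(\xi)z+w(\xi)^2}. \]
Differentiating under the integral, we see that $\zeta m$ and $\zeta\partial_tm$ are $O(e^{-ct})$ in $\mathcal C^{n+1}$. Since $m(0,\cdot)=0$, this gives~\eqref{eq:middle}.

By~\eqref{eq:middle} and Lemma~\ref{lem:osc} with $\lambda=0$, estimate~\eqref{eq:goal} holds with $\zeta$ in place of $\Psi$; at high frequencies we use here that $\beta\leq\nu$. We may therefore replace $\Psi$ by $\sum_{R\in I}\psi_R$, where
\[ I=\{R\leq r\}\ \text{ at low frequencies,}\qquad I=\{R\geq1/r\}\ \text{ at high frequencies.} \]
We take $r\in2^\Z$, $r\leq1$, so small that~\eqref{eq:a} holds on $\Omega_R$ for all $R\in I$. For problem~\eqref{eq:wave} we also arrange that $a\leq w$ on these annuli, which is possible because $a/w\lesssim|\xi|^{\theta-\sigma}$. Note that $\max\{R^\sigma,R^\theta\}=R^\mu$ for $R\in I$.

\subsection{The fundamental solution on an annulus}

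\begin{lemma}\label{lem:m}
Let $R\in I$. On $\Omega_R$ we can write
\begin{equation}\label{eq:fast}
m=e^{itw}g_++e^{-itw}g_-,\qquad [g_\pm]_R\lesssim R^{-\nu\sigma}e^{-ctR^\theta}.
\end{equation}
Moreover,
\begin{equation}\label{eq:slow}
[m-t^\nu]_R\lesssim t^{\nu+1}R^\mu\qquad\text{if $tR^\mu\leq1$.}
\end{equation}
\end{lemma}

\begin{proof}
If a complex function $b$ satisfies $[b]_R\lesssim R^\theta$ and $\Re b\gtrsim R^\theta$ on $\Omega_R$, the chain rule gives
\begin{equation}\label{eq:exp}
[e^{-tb}]_R\lesssim(1+tR^\theta)^{n+1}e^{-2ctR^\theta}\lesssim e^{-ctR^\theta}.
\end{equation}
For~\eqref{eq:Sch}, the choice $b=a$ proves~\eqref{eq:fast}, with one of $g_\pm$ equal to zero.

For~\eqref{eq:wave}, let $\alpha=a/(2w)$ and $\omega=w\sqrt{1-\alpha^2}$. Then
\[ m=e^{-ta/2}\,\frac{\sin(t\omega)}\omega=\frac{e^{itw}e^{-tb_+}-e^{-itw}e^{-tb_-}}{2i\omega}, \]
where
\[ b_\pm=\frac a2\pm i(w-\omega)=\frac a2\Big(1\pm\frac{i\alpha}{1+\sqrt{1-\alpha^2}}\Big). \]
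We have $0<\alpha\leq1/2$ and $[\alpha]_R\lesssim R^{\theta-\sigma}\leq1$. Hence
\[ [\omega]_R\lesssim R^\sigma,\qquad[1/\omega]_R\lesssim R^{-\sigma},\qquad[b_\pm]_R\lesssim R^\theta,\qquad\Re b_\pm=a/2, \]
and \eqref{eq:fast} follows from~\eqref{eq:exp}.

Finally, $t^{-\nu}m$ equals $e^{\pm itw-ta}$ or $e^{-ta/2}\sinc(t\omega)$. This is a smooth function of $(ta,tw)$ or of $(ta,t\omega)$, with value $1$ at the origin. Its arguments have norm $[\,\cdot\,]_R\lesssim tR^\mu\leq1$, so the chain rule gives~\eqref{eq:slow}.
\end{proof}

\subsection{Summation}

We split $I$ into $I_0=\{R\in I:\ tR^\mu\leq1\}$ and $I_1=I\setminus I_0$.

\medskip
\noindent\emph{The sum over $I_0$.} Suppose that $I_0\neq\emptyset$ and let $\rho=\max I_0$. The sum $\sum_{I_0}\psi_R$ telescopes to $\varphi(\xi/\rho)$ at low frequencies, and to $\varphi(\xi/\rho)-\varphi(2r\xi)$ at high frequencies. By dilation, its $M_p^q$ norm is $O(\rho^\delta)$. We write $m=t^\nu+(m-t^\nu)$ and apply~\eqref{eq:block}, without the oscillating factor, together with~\eqref{eq:slow}:
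\[ \Big\|\sum_{R\in I_0}\psi_R\,m\Big\|_{M_p^q}\lesssim t^\nu\rho^\delta+t^{\nu+1}\sum_{R\leq\rho}R^{\delta+\mu}\lesssim t^\nu\rho^\delta. \]
The factor $\jap^{-s\sigma}$ does not increase this norm, because it is the Fourier transform of a probability measure~\cite[Ch.~V, \S3]{St}.

At low frequencies $\rho\leq\min\{1,t^{-1/\mu}\}$, so $t^\nu\rho^\delta\lesssim(1+t)^{\nu-\delta/\mu}$. At high frequencies $I_0\neq\emptyset$ forces $t\leq1$, and $t^\nu\rho^\delta\leq t^{\nu-\delta/\mu}$. By~\eqref{eq:compare}, the sum over $I_0$ satisfies~\eqref{eq:goal}.

\medskip
\noindent\emph{The sum over $I_1$.} By~\eqref{eq:block}, \eqref{eq:fast} and $[\jap^{-s\sigma}]_R\lesssim R^{-s\sigma}$,
\begin{equation}\label{eq:piece}
\|\psi_R\jap^{-s\sigma}m\|_{M_p^q}\lesssim R^{\delta-(\nu+s)\sigma}(1+tR^\sigma)^\kappa e^{-ctR^\theta}.
\end{equation}
In case (A) we have $tR^\sigma>1$, so the right-hand side is comparable to $t^\kappa R^\eta e^{-ctR^\theta}$. In case (B) we have $tR^\theta>1$ and $tR^\sigma\leq tR^\theta$, so it is $O(R^\delta e^{-ctR^\theta/2})$. In either case \eqref{eq:sum} shows that the sum over $I_1$ is $O(t^\beta)$.

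At low frequencies this suffices, because $I_1$ is empty for $t\leq1$. At high frequencies $R\geq1$, so we may take a factor $e^{-ct/2}$ out of~\eqref{eq:piece} before summing. This proves~\eqref{eq:goal} and the four theorems. \qed

\section{Optimality of the estimates}\label{sec:opt}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
We keep the notation of \S\ref{sec:proof} and bound the norm of $h=\Psi\jap^{-s\sigma}m(t,\cdot)$ from below. By duality we may assume that $1/p+1/q\geq1$, so that $\kappa=k(1/q-1/2)$. Choose $R$ with $1\leq tR^\theta<2^\theta$. For large $t$ at low frequencies, and for small $t$ at high frequencies, we have $R\in I$ and $\Psi=1$ on $\Omega_R$. Put
\[ \lambda=tR^\sigma,\qquad \hat v(\xi)=R^{(\nu+s)\sigma}\psi(\xi)\,h(R\xi). \]
In case (A), $\lambda\to\infty$ in the limit considered, and in case (B), $\lambda\lesssim1$. We have
\begin{equation}\label{eq:v}
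\|v\|_{L^q}\lesssim R^{(\nu+s)\sigma-\delta}\|h\|_{M_p^q},\qquad
\|v\|_{L^{q'}}\lesssim(1+\lambda)^{-\kappa}.
\end{equation}
The first bound comes from testing the multiplier $h(R\,\cdot)$ on $\mathscr F^{-1}\psi$. The second comes from~\eqref{eq:fast} and Lemma~\ref{lem:osc} for the pair $(1,q')$.

Next we check that $\|v\|_{L^2}\gtrsim1$. For~\eqref{eq:Sch} this holds because $|\hat v|\approx|\psi|$. For~\eqref{eq:wave} we have $|\hat v(\xi)|\approx|\psi(\xi)\sin(t\omega(R\xi))|$ and
\[ 2\int\psi^2\sin^2(t\omega(R\xi))\,d\xi=\int\psi^2\,d\xi-\Re\int e^{2i\lambda w(\xi)}\,\psi^2e^{2it(\omega-w)(R\xi)}\,d\xi. \]
Since $[t(\omega-w)]_R\lesssim tR^\theta\lesssim1$, the last integral is $O(\lambda^{-k/2})$ by Lemma~\ref{lem:osc} for the pair $(1,\infty)$. It tends to zero, because $d>1$ excludes the case $n=\sigma=1$, and so $k\geq1$.

H\"older's inequality now gives $1\lesssim\|v\|_{L^2}^2\leq\|v\|_{L^q}\|v\|_{L^{q'}}$. By~\eqref{eq:v},
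\[ \|h\|_{M_p^q}\gtrsim R^{\delta-(\nu+s)\sigma}(1+\lambda)^\kappa\approx t^\beta. \qedhere \]
\end{proof}

\section{Proof of Lemma~\ref{lem:osc}}\label{sec:lemma}

We may assume that $\lambda\geq0$, by changing the sign of $w$. If $\lambda<1$ we write $e^{i\lambda w}g=e^{iw}\,(e^{i(\lambda-1)w}g)$. So let $\lambda\geq1$ and $\|g\|_{\mathcal C^{n+1}}=1$, and put
\[ K(x)=\int e^{i\Phi}g\,d\xi,\qquad\Phi=x\cdot\xi+\lambda w(\xi). \]

\medskip
\noindent\emph{A pointwise bound.} Consider the vector fields
\[ X_j=\lambda^{-1/2}\partial_{\xi_j}\quad(1\leq j\leq n)\qquad\text{and, only if $\sigma=1$,}\qquad X_0=\xi\cdot\nabla_\xi. \]
Set $\Phi_j=X_j\Phi$ and $D=(1+\sum_j\Phi_j^2)^{1/2}$. We claim that, for each $\ell\geq1$,
\begin{equation}\label{eq:words}
|X_{j_1}\cdots X_{j_\ell}\Phi|\lesssim D\qquad\text{for $\xi\in\Omega$, $x\in\R^n$.}
\end{equation}
When $\sigma=1$, the function $\Phi$ and its derivatives are homogeneous in $\xi$, and $X_0$ multiplies each of them by its degree. Thus, for every $\sigma$, the function $X_{j_1}\cdots X_{j_\ell}\Phi$ is a fixed multiple of $\lambda^{-|\gamma|/2}\partial_\xi^\gamma\Phi$ for some $\gamma$. If $|\gamma|\geq2$, the latter equals $\lambda^{1-|\gamma|/2}\partial^\gamma w$, which is bounded. If $|\gamma|=1$, it is one of the $\Phi_j$. The case $\gamma=0$ occurs only for $\sigma=1$, and then $\Phi=\Phi_0$. This proves~\eqref{eq:words}.

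The operator $\mathcal L=D^{-2}\big(1-i\sum_j\Phi_jX_j\big)$ satisfies $\mathcal Le^{i\Phi}=e^{i\Phi}$. Its transpose is
\[ \mathcal L^{\mathsf T}g=D^{-2}g+i\sum_j(X_j+\diver X_j)\big(D^{-2}\Phi_j\,g\big), \]
where $\diver X_j$ is $0$ or $n$. The derivatives of order $\ell$ of $(1+|y|^2)^{-1}$ and of $y_j(1+|y|^2)^{-1}$ are $O((1+|y|)^{-1-\ell})$. By~\eqref{eq:words} and the chain rule, $D^{-2}$, $D^{-2}\Phi_j$ and all their iterated derivatives along the fields $X_j$ are therefore $O(D^{-1})$. Each term of $(\mathcal L^{\mathsf T})^{n+1}g$ contains $n+1$ such factors and a derivative of $g$ along at most $n+1$ of the fields, which is bounded. Integrating by parts $n+1$ times, we obtain
\begin{equation}\label{eq:pointwise}
|K(x)|\lesssim\int_\Omega D(x,\xi)^{-n-1}\,d\xi.
\end{equation}

\medskip
\noindent\emph{The $L^1$ norm.} We integrate~\eqref{eq:pointwise} first in $x$. For fixed $\xi$ put $y=x+\lambda\nabla w(\xi)$. Then $D^2=1+\lambda^{-1}|y|^2$ if $\sigma\neq1$, and $D^2=1+\lambda^{-1}|y|^2+(\xi\cdot y)^2$ if $\sigma=1$. The quadratic form $D^2-1$ has determinant $\lambda^{-n}$ or $\lambda^{-n}(1+\lambda|\xi|^2)$, respectively, and this is comparable to $\lambda^{-k}$ in both cases. A linear change of variables gives $\int D^{-n-1}dx\lesssim\lambda^{k/2}$. Hence
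\[ \|K\|_{L^1}\lesssim\lambda^{k/2}. \]

\medskip
\noindent\emph{The $L^\infty$ norm.} By~\eqref{eq:rank}, near each point of $\Omega$ some $k$ components of $\nabla w$ have independent differentials. Call them $z\in\R^k$ and complete them to local coordinates $(z,z')$. Finitely many such charts, with bounded range and Jacobian bounded above and below, cover $\Omega$, and they do not depend on $x$ or $\lambda$. In each chart $D^2\geq1+\lambda|z-z_0|^2$, where $z_0$ consists of the corresponding components of $-x/\lambda$. So \eqref{eq:pointwise} gives
\[ \|K\|_{L^\infty}\lesssim\int_{\R^k}(1+\lambda|z|^2)^{-\frac{n+1}2}\,dz\lesssim\lambda^{-k/2}. \]
For $k=0$ this bound is trivial.

\medskip
\noindent\emph{Interpolation.} The two bounds for $K$ and Plancherel's theorem show that
\[ \|e^{i\lambda w}g\|_{M_p^q}\lesssim\lambda^{k\left(\frac1q-\frac12\right)} \]
for $(p,q)=(1,1)$, $(1,\infty)$ and $(2,2)$. By the Riesz--Thorin theorem, the same bound holds whenever $p\leq q$ and $1/p+1/q\geq1$. In this range the exponent is $\kappa$. The remaining pairs $(p,q)$ follow by duality. \qed

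\begin{thebibliography}{99}

\bibitem{ABZ} T. Alazard, N. Burq, C. Zuily, \emph{A stationary phase type estimate}, arXiv:1511.01439.

\bibitem{BTW} P. Brenner, V. Thom\'ee, L.~B. Wahlbin, \emph{Besov Spaces and Applications to Difference Methods for Initial Value Problems}, Lecture Notes in Math. 434, Springer, 1975.

\bibitem{DE21} M. D'Abbicco, M.~R. Ebert, \emph{$L^p-L^q$ estimates for a parameter-dependent multiplier with oscillatory and diffusive components}, J. Math. Anal. Appl. 504 (2021), 125393.

\bibitem{DE25} M. D'Abbicco, M.~R. Ebert, \emph{Sharp $L^p-L^q$ estimates for evolution equations with damped oscillations}, Math. Ann. (2025), doi:10.1007/s00208-025-03092-y.

\bibitem{DEL} M. D'Abbicco, M.~R. Ebert, A. Lagioia, \emph{Dispersive-dissipative estimates for Boussinesq and other generalized wave equations}, arXiv:2606.00276.

\bibitem{DL} M. D'Abbicco, A. Lagioia, \emph{On the two critical exponents for a dispersive equation with weak dissipation}, arXiv:2610.22616.

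\bibitem{GSY} Z. Guo, Z. Song, M. Yang, \emph{Global well-posedness for the 3D compressible Navier--Stokes equations in optimal Besov space}, arXiv:2509.17005.

\bibitem{Ho} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. 104 (1960), 93--140.

\bibitem{IIOW} M. Ikeda, T. Inui, M. Okamoto, Y. Wakasugi, \emph{$L^p$-$L^q$ estimates for the damped wave equation and the critical exponent for the nonlinear problem with slowly decaying data}, arXiv:1710.06538.

\bibitem{Miy} A. Miyachi, \emph{On some singular Fourier multipliers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 267--315.

\bibitem{P} J.~C. Peral, \emph{$L^p$ estimates for the wave equation}, J. Funct. Anal. 36 (1980), 114--145.

\bibitem{SSS} A. Seeger, C.~D. Sogge, E.~M. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. 134 (1991), 231--251.

\bibitem{Sh} Y. Shibata, \emph{On the rate of decay of solutions to linear viscoelastic equation}, Math. Methods Appl. Sci. 23 (2000), 203--226.

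\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
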